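\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Karea}{\operatorname{K\text{-}area}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathrm d}
\title{K-area of sphere bundles via framed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that $\Delta+\Sc/4\ge\lambda_0>0$ on the fibres of a smooth $S^n$
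bundle, $n\ge2$, whose total space $(E,g)$ is oriented. We give a short
proof of Cheng's inequality $\Karea(E,g)\le\pi n(n-1)/\lambda_0$. It
applies the Lichnerowicz argument to closed spin manifolds lying over framed
cycles in the base, and it needs no family index theorem, eta forms,
$\mathrm{Spin}^c$ structures or projective bundles. Cheng's area bound for
two-sphere fibres and his conformal bound follow from the same vanishing
statement.
\end{abstract}
\maketitle

\section{Introduction and statements}\label{sec:intro}

K-area measures how flat a vector bundle can be while keeping a nonzero
Chern number. Cheng \cite{Cheng} recently showed that the fibres of a sphere
bundle control the K-area of its total space. We derive his bounds from the
index theorem for a single Dirac operator.

Manifolds are smooth and have no boundary. We fix $n\ge2$ and a smooth fibre
bundle $\pi:E\to B$ with fibres $E_b\cong S^n$ and vertical tangent bundle
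$T_\pi E$. Given a Riemannian metric $g$ on $E$ and a Hermitian vector
bundle $V\to E$ with unitary connection $\nabla$ and curvature $F_\nabla$,
put
\[
 \|F_\nabla\|_g=\sup\bigl\{\|F_\nabla(v,w)\|_\op:\
   x\in E,\ v,w\in T_xE\text{ orthonormal}\bigr\}.
\]
The Chern forms $c_i(V,\nabla)$ are the homogeneous parts of
$\det(I+\frac{i}{2\pi}F_\nabla)$. The following conventions are those of
\cite{Cheng}, which follows \cite{Gromov2017}.

\begin{definition}\label{def:karea}
Let $E$ be oriented of dimension $2m$. Call $(V,\nabla)$ \emph{admissible}
if $V$ has a parallel unitary frame over the complement of some compact set
$C\subset E$, and some Chern number
\[
 \int_E c_{i_1}(V,\nabla)\wedge\dots\wedge c_{i_\ell}(V,\nabla),
 \qquad i_1+\dots+i_\ell=m,
\]
does not vanish. (For compact $E$ one may take $C=E$.) Then $\Karea(E,g)$ is
the supremum of $2\pi/\|F_\nabla\|_g$ over the admissible pairs, or zero if
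there are none. In odd dimensions, $\Karea(E,g)$ means
$\Karea(E\times\R,g+\dd t^2)$.
\end{definition}

Let $h_b$ be the metric that $g$ induces on $E_b$, with scalar curvature
$\Sc_{h_b}$ and Laplacian $\Delta_{h_b}=\dd^*\dd$ on functions. The main
theorem of \cite{Cheng} is the following.

\begin{theorem}[Cheng]\label{thm:spectral}
Let $(E,g)$ be an oriented Riemannian manifold and $\pi:E\to B$ a smooth
$S^n$ bundle, $n\ge2$. Assume that for all $b\in B$ the lowest eigenvalue of
$\Delta_{h_b}+\Sc_{h_b}/4$ is at least $\lambda_0>0$. Then
\[
 \Karea(E,g)\le\frac{\pi n(n-1)}{\lambda_0}.
\]
In particular, $\Karea(E,g)\le4\pi n(n-1)/\sigma$ when
$\Sc_{h_b}\ge\sigma>0$ for all $b$.
\end{theorem}

\begin{corollary}\label{cor:round}
If all fibres are unit round spheres, then $\Karea(E,g)\le4\pi$.
\end{corollary}

\begin{proof}
Take $\sigma=n(n-1)$.
\end{proof}

When $n=2$, the spectral hypothesis can be traded for an area bound.

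\begin{theorem}[Cheng]\label{thm:area}
Let $(E,g)$ be an oriented Riemannian manifold and $\pi:E\to B$ a smooth
$S^2$ bundle. Then $\Karea(E,g)\le\sup_{b\in B}\Area(E_b,h_b)$.
\end{theorem}

These results settle Gromov's question on nontrivial sphere fibrations
\cite[Question~25(iii)]{Gromov2017}. We prove them in their original
generality. The total space may be noncompact, incomplete or nonspin, the
base may be nonorientable, the structure group is the full diffeomorphism
group, and $\pi$ need not be a Riemannian submersion. The refinement by the
conformal Laplacian is recovered in Theorem~\ref{thm:conformal}.

Gromov \cite{Gromov1996} introduced K-area and bounded it using the twisted
Dirac operators of \cite{GromovLawson}. The usual passage from Chern numbers
to indices loses a factor that depends on the total dimension; see Listing
\cite[\S3]{Listing} and B\"ar and Hanke \cite{BaerHanke}. Earlier results
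for products are reviewed in \cite[\S1]{Cheng}.

The only previous proof of Theorem~\ref{thm:spectral} known to us is
Cheng's. It studies the family of Dirac operators on the fibres through an
eta-form version of the family index theorem, for both parities of $n$. That
family need not exist globally, so the proof realizes a torsion class in
$H^3(B;\Z)$ by a projective bundle, constructs a $\mathrm{Spin}^c$ structure
with prescribed determinant over the new base, and returns to $B$ by a
transfer. Theorem~\ref{thm:area} has a separate proof there, by holomorphic
descent.

Our observation is that the family is not needed. A real cohomology class on
$B$ vanishes if it vanishes on a spanning set of cycles, and we are free to
choose the cycles. By a theorem of Serre they can be taken to be framed
manifolds over which the total space is spin. On such a cycle, the class
that we must control evaluates to the index of one twisted Dirac operator on
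a closed manifold. Stretching the cycle shows that this index is zero. The
parity of $n$ plays no role.

Several steps are taken from \cite{Cheng}: the remark that $w_2(T_\pi E)$
comes from the base, the use of Kato's inequality (see also
\cite[\S6.1.2]{Gromov2021}), and the application of the Gysin sequence to
both a twisted and an untwisted class. So is the idea of doubling with a
flat second half, which goes back to \cite[\S4]{GromovLawson}. We realize
the double as a level set, so that no metric has to be modified. Stretching
the base is a standard device. Liu and Zhang \cite{LiuZhang} use it in place
of the longitudinal index theorem for certain foliations; see also
\cite{FrenckReinhold} for bundles over spheres, and
\cite[Remark~3.2 and Appendix~A]{MWXYZ} for a recent use with a stably
parallelizable parameter manifold.

Sections~\ref{sec:descent} and~\ref{sec:compact} contain the whole proof of
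Theorem~\ref{thm:spectral}. No result of \cite{Cheng} is assumed.

\section{Framed cycles and numerical indices}\label{sec:descent}

We first isolate the inequality that drives the argument. Let $h$ be a
\emph{vertical metric}, that is, a smooth metric on $T_\pi E$, and let
$\Sc_h:E\to\R$ be the scalar curvature of the fibres. Write
$|F_\nabla|_h(x)$ for the maximum of $\|F_\nabla(v,w)\|_\op$ over
$h$-orthonormal vertical vectors $v,w$ at $x$. We call $(V,\nabla)$
\emph{$h$-small} if there is a continuous function $\rho$ on $E$ such that
\begin{equation}\label{eq:small}
 \frac{n(n-1)}2|F_\nabla|_h<\rho
 \qquad\text{and}\qquad
 \int_{E_b}\Bigl(|\dd\phi|^2+\Bigl(\frac{\Sc_h}4-\rho\Bigr)\phi^2\Bigr)\ge0
\end{equation}
for all $b\in B$ and all Lipschitz functions $\phi:E_b\to\R$. For
Theorem~\ref{thm:spectral}, $\rho$ will be the constant $\lambda_0$.
Smallness is preserved when all data are pulled back along a smooth map
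$M\to B$. If some pair is $h$-small, then so is the trivial line bundle with
its trivial connection.

Let $X$ be a closed Riemannian spin manifold of even dimension, and let $D$
be its Dirac operator twisted by a Hermitian bundle $W$ with unitary
connection. The Lichnerowicz formula and the Atiyah--Singer theorem
\cite[Theorems~II.8.17 and~III.13.10]{LawsonMichelsohn} state that
\begin{gather}
 D^2=\nabla^*\nabla+\frac{\Sc}4+\mathcal R,\qquad
 \mathcal R=\sum_{i<j}e_ie_j\otimes F_\nabla(e_i,e_j),
 \label{eq:lichnerowicz}\\
 \operatorname{ind}D^+=\int_X\widehat A(TX)\ch(W),\label{eq:index}
\end{gather}
where $(e_i)$ is an orthonormal frame acting by Clifford multiplication.

\begin{lemma}\label{lem:index}
Let $p:X\to M$ be a smooth $S^n$ bundle with vertical metric $h$, where $X$
is closed and spin. If $(W,\nabla)$ is $h$-small, then
$\int_X\widehat A(TX)\ch(W)=0$.
\end{lemma}

\begin{proof}
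The integrand has even degree, so we may assume that $\dim X$ is even.
Choose a metric $\gamma$ on $M$ and a horizontal complement to $T_pX$, and
give $X$ the metric $g_\varepsilon=h\oplus\varepsilon^{-2}p^*\gamma$. We
claim that, uniformly on $X$ as $\varepsilon\to0$,
\begin{equation}\label{eq:limit}
 \Sc_{g_\varepsilon}=\Sc_h+O(\varepsilon),\qquad
 \|\mathcal R\|_\op\le\frac{n(n-1)}2|F_\nabla|_h+O(\varepsilon).
\end{equation}
In local coordinates $x$ on the base and $y$ on the fibre,
\[
 g_\varepsilon=\varepsilon^{-2}\gamma_{ab}(x)\,\dd x^a\dd x^b
 +h_{ij}(x,y)\bigl(\dd y^i+\Gamma^i_a(x,y)\dd x^a\bigr)
             \bigl(\dd y^j+\Gamma^j_b(x,y)\dd x^b\bigr).
\]
Substitute $x=x_0+\varepsilon\xi$. In the coordinates $(\xi,y)$ the
coefficients depend smoothly on $(\varepsilon,x_0,\xi,y)$, even at
$\varepsilon=0$, where the metric is the product of a flat metric and
$h_{x_0}$. Computing the scalar curvature at $\xi=0$ gives the first
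estimate. For the second, use a frame consisting of $n$ vertical vectors and
of $\varepsilon$ times the horizontal lifts of a $\gamma$-orthonormal frame.
Each of the $n(n-1)/2$ purely vertical terms of $\mathcal R$ has norm at
most $|F_\nabla|_h$, and the other terms are $O(\varepsilon)$.

Since $X$ is compact, \eqref{eq:limit} and the first inequality in
\eqref{eq:small} give $\varepsilon,\delta>0$ with
\[
 \frac{\Sc_{g_\varepsilon}}4+\mathcal R\ge\frac{\Sc_h}4-\rho+\delta.
\]
Let $s$ be a smooth twisted spinor. The restriction $\phi_b$ of $|s|$ to the
fibre $X_b$ is Lipschitz, and $|\dd\phi_b|\le|\nabla s|$ almost everywhere
by Kato's inequality. As $p$ is a Riemannian submersion onto
$(M,\varepsilon^{-2}\gamma)$, we may integrate \eqref{eq:lichnerowicz} fibre
by fibre:
\[
 \|Ds\|_{L^2}^2\ge
 \int_M\int_{X_b}\Bigl(|\dd\phi_b|^2
      +\Bigl(\frac{\Sc_h}4-\rho\Bigr)\phi_b^2\Bigr)
 +\delta\|s\|_{L^2}^2\ge\delta\|s\|_{L^2}^2.
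\]
Hence $\ker D=0$, and \eqref{eq:index} gives the result.
\end{proof}

To find enough bundles to which this lemma applies, we use two facts from
topology. First, if $T_\pi E$ is oriented, the Gysin sequence
\begin{equation}\label{eq:gysin}
 H^k(B)\xrightarrow{\ \pi^*\ }H^k(E)\xrightarrow{\ \pi_!\ }H^{k-n}(B)
\end{equation}
is exact with coefficients in $\R$ or $\Z/2$, for any structure group
\cite[\S4.D]{Hatcher}. The map $\pi_!$ is fibre integration.

Second, for any space $Y$, the group $H_k(Y;\Q)$ is spanned by classes
$f_*[M]$, where $f:M\to Y$ is continuous and $M$ is a closed \emph{framed}
$k$-manifold, meaning that $TM$ is stably trivialized. This is Serre's
theorem that the stable Hurewicz map is a rational isomorphism
(\cite{Serre}, \cite[Theorem~18.3]{MilnorStasheff}), translated by the
Pontryagin--Thom construction \cite[Chapter~8]{DavisKirk}.

\begin{lemma}\label{lem:cycles}
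Suppose that $T_\pi E$ is oriented. Then $H_*(B;\Q)$ is spanned by classes
$f_*[M]$, where $M$ is closed and framed, $f:M\to B$ is smooth, and the
closed manifold $X=f^*E$ is spin.
\end{lemma}

\begin{proof}
The class $\pi_!w_2(T_\pi E)\in H^{2-n}(B;\Z/2)$ vanishes, by degree if
$n\ge3$ and because $w_2(TS^2)=0$ if $n=2$. By \eqref{eq:gysin},
$w_2(T_\pi E)=\pi^*a$ for some $a\in H^2(B;\Z/2)$.

Represent $a$ by a map $B\to K(\Z/2,2)$, and let $q:Y\to B$ be the pullback
of the path fibration. Then $q^*a=0$. The fibre of $q$ is
$\Omega K(\Z/2,2)\simeq\R P^\infty$, which has the rational homology of a
point. By the Leray--Serre spectral sequence, $q$ is an isomorphism on
rational homology. Applying Serre's theorem to $Y$, we find that $H_*(B;\Q)$
is spanned by framed cycles $f:M\to B$ with $f^*a=0$. After a homotopy, $f$
is smooth.

Let $p:X\to M$ and $\tilde f:X\to E$ be the projections of $X=f^*E$. Then
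\begin{equation}\label{eq:tangent}
 TX\cong\tilde f^*T_\pi E\oplus p^*TM,
\end{equation}
and the last summand is stably trivial. So $X$ is oriented and
$w_2(TX)=p^*f^*a=0$.
\end{proof}

Together, the two lemmas show that the Chern classes of a small pair come
from the base.

\begin{proposition}\label{prop:descent}
If $T_\pi E$ is oriented and $(V,\nabla)$ is $h$-small, then all real Chern
classes of $V$ lie in the graded subring $R=\pi^*H^*(B;\R)$ of $H^*(E;\R)$.
\end{proposition}

\begin{proof}
Put $\alpha=\widehat A(T_\pi E)$, and let $W$ be either $V$ or the trivial
line bundle. For a cycle as in Lemma~\ref{lem:cycles}, \eqref{eq:tangent}
gives $\widehat A(TX)=\tilde f^*\alpha$. By naturality of fibre integration
and Lemma~\ref{lem:index},
\[
 \bigl\langle\pi_!(\alpha\ch(W)),f_*[M]\bigr\rangle
 =\int_X\widehat A(TX)\ch(\tilde f^*W)=0.
\]
These cycles span, so $\pi_!(\alpha\ch(W))=0$. By \eqref{eq:gysin}, both
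$\alpha$ and $\alpha\ch(V)$ belong to $R$. Since $1-\alpha$ is nilpotent,
$\alpha^{-1}=\sum_{j\ge0}(1-\alpha)^j$ belongs to $R$, and hence so does
$\ch(V)$. The Chern classes are polynomials in the homogeneous components of
$\ch(V)$, by Newton's identities.
\end{proof}

\section{Compact reduction by a level set}\label{sec:compact}

On a closed total space, Proposition~\ref{prop:descent} forces all Chern
numbers to vanish, because $\dim E>\dim B$. A base change reduces the
general case to this one.

\begin{proposition}\label{prop:vanish}
Let $E$ be oriented and of even dimension, and let $h$ be any vertical
metric. Then no admissible pair is $h$-small.
\end{proposition}

\begin{proof}
Let $(V,\nabla)$ be $h$-small, with a parallel unitary frame $\tau$ outside
a compact set $C$. We show that $\int_EP(F_\nabla)=0$ for each Chern
monomial $P$ of top degree. Passing to the double cover of $B$ that orients
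the fibres doubles this integral, so we may assume that $T_\pi E$ is
oriented.

Take a smooth proper function $\psi:B\to[0,\infty)$. By Sard's theorem we
can rescale it so that $1$ is a regular value and $\psi<1$ on $\pi(C)$. The
regular level sets
\[
 B'=\{(b,t)\in B\times\R:\psi(b)+t^2=1\},\qquad
 E'=\{(x,t)\in E\times\R:\psi(\pi(x))+t^2=1\}
\]
are closed manifolds, and $E'\to B'$ is the pullback of $\pi$ along
$(b,t)\mapsto b$. The projection $\pr:E'\to E$ maps $\{t>0\}$
diffeomorphically onto an open set containing $C$. Orient the two-sided
hypersurface $E'\subset E\times\R$ so that this diffeomorphism preserves
orientation.

The open sets $U_+=\{t>0\}\cup\pr^{-1}(E\setminus C)$ and $U_-=\{t<0\}$
cover $E'$, and the parallel frame $\pr^*\tau$ is defined on their
intersection. Use it to glue $\pr^*(V,\nabla)$ over $U_+$ to the trivial
bundle with trivial connection over $U_-$. The resulting pair $(V',\nabla')$
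has curvature $\pr^*F_\nabla$ where $t>0$ and is flat where $t\le0$. It is
therefore $\pr^*h$-small, with function $\rho\circ\pr$, and
\[
 \int_EP(F_\nabla)=\int_{E'}P(F_{\nabla'}).
\]
By Proposition~\ref{prop:descent}, the class of $P(F_{\nabla'})$ is pulled
back from $B'$. Its degree exceeds $\dim B'$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
If $\dim E$ is odd, replace $\pi$ by $E\times\R\to B\times\R$, which has the
same fibres. Let $h$ be the vertical part of $g$. A pair with
$\frac{n(n-1)}2\|F_\nabla\|_g<\lambda_0$ satisfies \eqref{eq:small} with
$\rho=\lambda_0$, so by Proposition~\ref{prop:vanish} it is not admissible.
Thus $2\pi/\|F_\nabla\|_g\le\pi n(n-1)/\lambda_0$ for all admissible pairs.
If $\Sc_{h_b}\ge\sigma$, we can take $\lambda_0=\sigma/4$.
\end{proof}

\section{Conformal changes and two-sphere fibres}\label{sec:conformal}

The vertical metric in Proposition~\ref{prop:vanish} need not be induced by
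$g$. Changing it conformally yields the other two bounds of \cite{Cheng}.
For a smooth function $u$ on a fibre with metric $h$, put
\begin{equation}\label{eq:conformal}
 S_h(u)=e^{2u}\Sc_{e^{2u}h}
       =\Sc_h+2(n-1)\Delta_hu-(n-1)(n-2)|\dd u|_h^2.
\end{equation}

\begin{lemma}\label{lem:conformal}
Let $(E,g)$ be oriented and let $\sigma>0$. If each fibre carries a smooth
function $u_b$ with $S_{h_b}(u_b)\ge\sigma$, then
$\Karea(E,g)\le4\pi n(n-1)/\sigma$.
\end{lemma}

\begin{proof}
As before, we may assume that $\dim E$ is even. It suffices to show that a
pair with $K:=2n(n-1)\|F_\nabla\|_g<\sigma$ is not admissible. Let $h$ be
the vertical part of $g$, and extend each $u_b$ smoothly to $E$. The fibres
are compact, so $S_h(u_b)>K$ on all fibres over a neighbourhood of $b$. The
expression \eqref{eq:conformal} is concave in $u$ and contains only vertical
derivatives. A partition of unity on $B$ therefore combines the $u_b$ into a
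smooth function $u$ on $E$ with $S_h(u)>K$ everywhere. For $h'=e^{2u}h$ we
obtain
\[
 \frac{n(n-1)}2|F_\nabla|_{h'}\le e^{-2u}\frac K4<\frac{\Sc_{h'}}4.
\]
So the pair is $h'$-small with $\rho=\Sc_{h'}/4$, and
Proposition~\ref{prop:vanish} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
We may assume that $A=\sup_b\Area(E_b)$ is finite. By Gauss--Bonnet, the
function $8\pi/\Area(E_b)-\Sc_{h_b}$ has mean zero, so it equals
$2\Delta_{h_b}u_b$ for some smooth $u_b$. Then
$S_{h_b}(u_b)=8\pi/\Area(E_b)$. Apply Lemma~\ref{lem:conformal} with
$\sigma=8\pi/A$.
\end{proof}

In higher dimensions we choose the conformal factor as Hijazi \cite{Hijazi}
and Cheng do.

\begin{theorem}[Cheng]\label{thm:conformal}
Let $(E,g)$ be oriented and $n\ge3$. Assume that for all $b\in B$ the lowest
eigenvalue $\nu(b)$ of $\frac{n-1}{n-2}\Delta_{h_b}+\Sc_{h_b}/4$ is at least
$\nu_0>0$. Then $\Karea(E,g)\le\pi n(n-1)/\nu_0$.
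\end{theorem}

\begin{proof}
Let $v_b>0$ be an eigenfunction for $\nu(b)$, and set
$u_b=\frac2{n-2}\log v_b$. The gradient terms in \eqref{eq:conformal}
cancel, leaving
\[
 S_{h_b}(u_b)=\Sc_{h_b}+\frac{4(n-1)}{n-2}\,\frac{\Delta_{h_b}v_b}{v_b}
             =4\nu(b).
\]
Apply Lemma~\ref{lem:conformal} with $\sigma=4\nu_0$.
\end{proof}

\section{Sharpness and scope}\label{sec:scope}

For even $n$, a standard example shows that the constant in
Theorem~\ref{thm:spectral} is optimal. Let $B$ be a point and $E$ the unit
sphere. A half-spinor bundle of $S^n$ has nonzero top Chern class, and its
curvature on an orthonormal pair $v,w$ is Clifford multiplication by
$\pm\frac12vw$. It is thus admissible with $\|F_\nabla\|_g=\frac12$, and
equality holds in Corollary~\ref{cor:round}.

Testing on rational cycles loses torsion, which Chern numbers do not see.
Accordingly, our argument recovers all the K-area bounds of \cite{Cheng},
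but not the finer statement, proved there for oriented two-sphere fibres,
that a bundle of small curvature is itself pulled back from $B$.

\end{document}
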